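# WEIGHTED SPLITTING AND THE NUMBER OF STABLE MODELS OF PROGRAMS WITH SHORT RULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many stable models a logic program with $n$ atoms can have when its rules are short, and how fast they can be listed. For rules with three literals, the maximum was known to lie between about $1.5849^n$ and $1.6667^n$. We prove the upper bound $1.6111^n$, which closes two thirds of this gap, and we give a randomized algorithm that lists the stable models within the same bound, up to a polynomial factor. The bound also holds for answer sets of disjunctive programs, for minimal models of 3-CNF theories and for minimal transversals of hypergraphs of rank three. The proof uses a splitting method in which undecided atoms carry weights that change during the search. The method allows arbitrarily many positive body atoms. If each rule has at most two other literals, it gives the tight bound $3^{n/3}$. If each rule has at most $t$ of them, it gives $(2-1.1/t)^n$. Hence the bound $(2-1/t)^n$ given by monotone local search can be lowered exponentially for every $t\geq 2$.

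## 1. INTRODUCTION

This paper concerns the largest number of stable models that a propositional program from a given class can have. Cholewiński and Truszczyński [CT99] raised this question and showed that it is tied to the worst-case behavior of splitting algorithms. They answered it for programs with a given number of rules. For programs with a given number of *atoms* and rules of bounded length, it is open as soon as three literals per rule are allowed. This is the case we study.

We will consider finite programs built of rules

$$a_1\vee\dots\vee a_k\leftarrow b_1,\dots,b_m,\mathbf{not}(c_1),\dots,\mathbf{not}(c_l).$$

A program is *normal* if $k=1$ in every rule. It is a *$t$-program* if no rule has more than $t$ literals. The *width* of a rule is $k+l$, so positive body atoms are not counted. The width of a program is the largest width of its rules. In particular, a $t$-program has width at most $t$.

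We write $s(P)$ for the number of answer sets of $P$ (stable models, if $P$ is normal), and we set

$$w(n,t)=\max\{s(P)\colon P\text{ has at most }n\text{ atoms and width at most }t\}.$$

We will prove that:

1. $w(n,2)\le 3^{n/3}$, with equality when $3$ divides $n$;
2. $w(n,3)\le 1.6111^n$;
3. $w(n,t)\le (2-1.1/t)^n$ for every $t\ge 3$.

The second bound is our main result. All three bounds come from one randomized procedure, so each of them yields an algorithm.

The problem has been approached from several directions. Lonc and Truszczyński [LT04, LT06] proved the tight bound $3^{n/3}$ for 2-programs, which extends the theorem of Moon and Moser [MM65] on maximal independent sets. For 3-programs they obtained the base $1.6701\ldots$ by a long case analysis. The best known lower bound is $10^{n/5}\approx1.5849^n$.

The special case of minimal transversals of hypergraphs goes back to Tomescu [To81]. For rank three it is conjectured that $10^{n/5}$ is the true maximum; see also [LT08, CCGK16].

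The strongest earlier upper bound we know of is $(2-1/t)^n$, up to a polynomial factor. It follows from the monotone local search of Fomin, Gaspers, Lokshtanov and Saurabh [FGLS19]. The bases of the bounds compare as follows.

| width | lower bound | [FGLS19] | this paper |
|---|---|---|---|
| 2 | $3^{1/3}\approx1.4422$ | 1.5 | $3^{1/3}$ |
| 3 | $10^{1/5}\approx1.5849$ | 1.6667 | 1.6111 |
| $t$ | | $2-1/t$ | $2-1.1/t$ |

Our results do not determine the growth rate of $w(n,3)$. The conjecture just mentioned remains open.

Further motivation comes from circuit complexity. Gurumukhani et al. [GPPST24, GKPRST26] bound the number of models of *minimum cardinality* of a 3-CNF theory. Their bounds apply when that cardinality is at most $n/2$, and they use the absence of smaller models. We count all inclusion-minimal models and make no such assumption. As a by-product we raise the constant in the lower bound of Håstad, Jukna and Pudlák [HJP95] for depth-three circuits computing majority.

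Our method builds on several earlier ideas.

- The initial random sample is taken from [FGLS19].
- Charging different atoms different costs is standard in the analysis of splitting algorithms [Ku99, LT06].
- Atoms that were passed over in an earlier split are exploited in [GPPST24].
- For width two, our rule for changing weights is the weight shifting of Motzkin and Straus [MS65].

The new ingredient is the notion of a *cover*. It reduces the whole analysis to finitely many inequalities about a single clause, and it needs no information on how clauses intersect.

We now recall the semantics [GL88, GL91]. The *reduct* $P^M$ of $P$ by a set of atoms $M$ is obtained by deleting each rule that contains $\mathbf{not}(c)$ with $c\in M$, and then deleting the negated literals from the remaining rules. The set $M$ is an *answer set* of $P$ if it is a minimal model of $P^M$. Answer sets of normal programs are called *stable models*.

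Section 2 introduces the method and presents the bounds for widths two and three. Section 3 derives algorithms. Section 4 treats arbitrary width, and Section 5 contains conclusions. The main result is proved in the appendix.

## 2. PROGRAMS OF WIDTH TWO AND THREE

It is convenient to work with CNF theories. We identify an assignment with its set of true atoms. The *width* of a theory is the largest number of positive literals in one of its clauses. For a program $P$, let $T(P)$ be the theory that contains, for each rule of $P$, the clause

$$a_1\vee\dots\vee a_k\vee c_1\vee\dots\vee c_l\vee\neg b_1\vee\dots\vee\neg b_m.$$

Its width is at most that of $P$. The following fact is well known (see [CT99]).

**Lemma 2.1.** *Every answer set of $P$ is a minimal model of $T(P)$.*

*Proof.* Let $M$ be an answer set. It satisfies the rules deleted in forming $P^M$, since their bodies are false. It satisfies the other rules since it is a model of $P^M$. Now let $N\subseteq M$ be a model of $T(P)$. The negated atoms of a rule that survives in $P^M$ lie outside $M$, and hence outside $N$. Thus $N$ is a model of $P^M$, and so $N=M$. ∎

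It therefore suffices to bound the number of minimal models.

Suppose that a set $X$ violates a clause whose set of positive atoms is $C$. Every model containing $X$ contains an atom of $C$, so we may split on which atom of $C$ is true. A model that contains several atoms of $C$ is then found in several branches. We will let these branches share it, by lowering the weights of the atoms that were not chosen.

**Definition 2.2.** A *scheme* is a finite set $Y\subseteq(0,1]$ of *weights*, together with a *cost* function $c\colon Y\to[1,\infty)$ that takes the value 1 at least once.

Let $C$ be a finite set, with a variable $z_v$ for each $v\in C$. A *term* over $C$ is a polynomial

$$q=\prod_{v\in K}z_v\prod_{v\in C\setminus K}(1+y'_vz_v),\qquad \emptyset\ne K\subseteq C,\quad y'_v\in Y .$$

Its cost is $c(q)=\prod_{v\in C\setminus K}c(y'_v)$.

A term describes one branch: the atoms in $K$ become true, and each other atom $v$ of $C$ gets the new weight $y'_v$.

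**Definition 2.3.** Let $y\in Y^C$. A *cover* of $y$ is a combination $\sum_j\mu_jq_j$ of terms over $C$, with all $\mu_j\ge0$, in which each monomial has a coefficient at least as large as in

$$\prod_{v\in C}(1+y_vz_v)-1 .$$

The cover is *cheap* if

$$\sum_j\mu_j\,c(q_j)\le\prod_{v\in C}c(y_v).$$

The left side is the *cost* of the cover. A scheme is *$t$-valid* if every vector in $Y^t$ has a cheap cover.

In a $t$-valid scheme, shorter vectors have cheap covers too. Indeed, pad the vector with weights of cost 1, take a cheap cover, and set the added variables to 0. Each term then either vanishes or becomes a term of no greater cost.

Fix a $t$-valid scheme, a cheap cover for each vector of length at most $t$, and a starting weight $y_0\in Y$. Put

$$Z=1-y_0+c(y_0).$$

Figure 1 shows the resulting procedure for a theory $T$ of width at most $t$. The probabilities in step 3 add up to at most 1 because the cover is cheap. Every pass enlarges $X$ or stops, so the procedure terminates.

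> **SAMPLE**$(T)$
>
> 1. Put each atom into $X$ independently with probability $(1-y_0)/Z$. Give every other atom the weight $y_0$.
> 2. If $X$ is a model of $T$, **return** $X$. Otherwise take the first clause violated by $X$, and let $C$ be its set of positive atoms.
> 3. Let $\sum_j\mu_jq_j$ be the fixed cheap cover of the current weights $(y_v)_{v\in C}$. Choose the term $q_j$ with probability $\mu_jc(q_j)/\prod_{v\in C}c(y_v)$. With the remaining probability, **fail**.
> 4. Add the set $K$ of the chosen term to $X$. Give the other atoms of $C$ the weights specified by that term. Go to step 2.

**Figure 1.** Weighted splitting.

The next lemma is the basis of all our results.

**Lemma 2.4.** *Let $T$ be a theory of width at most $t$ with $n$ atoms. The procedure SAMPLE returns each minimal model of $T$ with probability at least $Z^{-n}$. Consequently, $T$ has at most $Z^n$ minimal models.*

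*Proof.* Fix a minimal model $M$. Suppose that the procedure is at step 2 with a set $X\subseteq M$ and weights $y_v$, $v\notin X$. We claim that it returns $M$ with probability at least

$$\frac{\prod_{v\in M\setminus X}y_v}{\prod_{v\notin X}c(y_v)}. \tag{1}$$

We use induction on $|M\setminus X|$. If $X=M$, then $M$ is returned with probability 1. The claim holds because all costs are at least 1.

Let $X\ne M$. By minimality, $X$ is not a model, so step 2 selects a clause. Its negated atoms lie in $X$, and its set $C$ of positive atoms is disjoint from $X$. Since $M\supseteq X$ satisfies this clause, the set $L=M\cap C$ is nonempty. Let

$$R=\frac{\prod_{v\in M\setminus(X\cup C)}y_v}{\prod_{v\notin X\cup C}c(y_v)}$$

be the part of (1) that comes from atoms outside $C$.

Let the term $q_j$ have the set $K_j$ and the new weights $y^j_v$. Let $\lambda_j$ be the coefficient of $\prod_{v\in L}z_v$ in $q_j$. Thus $\lambda_j=\prod_{v\in L\setminus K_j}y^j_v$ if $K_j\subseteq L$, and $\lambda_j=0$ otherwise.

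After $q_j$ is chosen, $M$ is returned with probability at least $R\lambda_j/c(q_j)$. This is the induction hypothesis if $K_j\subseteq L$, and it is trivial otherwise. Hence the total probability is at least

$$\sum_j\frac{\mu_jc(q_j)}{\prod_{v\in C}c(y_v)}\cdot\frac{R\lambda_j}{c(q_j)}
=\frac{R\sum_j\mu_j\lambda_j}{\prod_{v\in C}c(y_v)}
\ge\frac{R\prod_{v\in L}y_v}{\prod_{v\in C}c(y_v)} .$$

The inequality is the cover condition for the nonempty set $L$. The right side equals (1), and the claim follows.

Step 1 produces a given set $X$ with probability $(1-y_0)^{|X|}c(y_0)^{n-|X|}Z^{-n}$. Multiplying by (1) and summing, we find that $M$ is returned with probability at least

$$Z^{-n}\sum_{X\subseteq M}(1-y_0)^{|X|}\,y_0^{|M\setminus X|}=Z^{-n}.$$

Different outputs are mutually exclusive events, which gives the last assertion. ∎

For example, let $Y=\{1/t\}$ and $c(1/t)=1$. The cover $\sum_v\frac1tz_v\prod_{u\ne v}(1+z_u/t)$ has cost 1, and $Z=2-1/t$. So the bound of [FGLS19] is the case of a single weight. For width two, three weights give the best possible base.

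**Theorem 2.5.** *A theory of width at most two with $n$ atoms has at most $3^{n/3}$ minimal models. Hence $w(n,2)\le3^{n/3}$, and equality holds when $3$ divides $n$.*

*Proof.* Let $Y=\{1,\frac12,\frac13\}$ and $c(1/k)=3^{k/3}/k$. For the weights $1/k$ and $1/l$, put $m=\min(k+l,3)$ and consider

$$\frac1k\,z_1\Big(1+\frac{z_2}{m}\Big)+\frac1l\,z_2\Big(1+\frac{z_1}{m}\Big).$$

The coefficient of $z_1z_2$ is $(k+l)/(klm)\ge1/(kl)$, so this is a cover. Its cost is

$$\frac{k+l}{kl}\cdot\frac{3^{m/3}}{m},$$

and we must compare this with $3^{(k+l)/3}/(kl)$. The two numbers are equal if $k+l\le3$. Otherwise we need $j\le3^{j/3}$ for $j=k+l\in\{4,5,6\}$, which is true. So the scheme is 2-valid, and Lemma 2.4 with $y_0=1$ gives the bound.

The program consisting of all rules $a\leftarrow\mathbf{not}(b)$, where $a\ne b$ range over three atoms, has three stable models. Disjoint copies of it attain the bound. ∎

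Theorem 2.5 applies, in particular, to every normal program with at most one negated atom per rule, however long its rules are. Our main result uses three weights as well.

**Theorem 2.6.** *A theory of width at most three with $n$ atoms has at most $1.6111^n$ minimal models. Hence*

$$10^{\lfloor n/5\rfloor}\le w(n,3)\le1.6111^n .$$

The lower bound is the known one [To81, LT06]. Take all rules $a\leftarrow\mathbf{not}(b),\mathbf{not}(c)$, where $a,b,c$ are distinct atoms from a five-element set. The stable models are the ten subsets of size three, and we use disjoint copies of this program. For the upper bound we construct a 3-valid scheme with $c(1)=1.6111$. The construction is given in the appendix.

A hypergraph of rank $t$ can be read as a theory of width $t$ without negative literals. Its minimal transversals are the minimal models of this theory, and their complements are its maximal independent sets.

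**Corollary 2.7.** *A hypergraph of rank at most three on $n$ vertices has at most $1.6111^n$ minimal transversals, and at most $1.6111^n$ maximal independent sets.*

## 3. APPLICATIONS IN STABLE MODEL COMPUTATION

Lemma 2.4 gives a lower bound on the probability of finding each model. Repeating SAMPLE therefore finds them all. Not every set that it returns is an answer set, so each candidate has to be tested. The algorithm is shown in Figure 2.

> **ALL_MODELS**$(P)$
>
> 1. $Q:=\emptyset$.
> 2. Repeat $\lceil 2nZ^n\rceil$ times: run SAMPLE$(T(P))$, and if it returns an answer set of $P$, add that set to $Q$.
> 3. **Return** $Q$.

**Figure 2.** Computing all answer sets.

In this section $O^*$ hides factors polynomial in the size of the input, and $n$ is the number of atoms.

**Theorem 3.1.** *The stable models of a normal program of width at most three can be listed in time $O^*(1.6111^n)$ by a randomized algorithm. The algorithm outputs only stable models, and it outputs all of them with probability at least $1-2^{-n}$.*

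*Proof.* Use ALL_MODELS with the scheme from the appendix and $y_0=1$. By Lemmas 2.1 and 2.4, a given stable model is missed with probability at most

$$(1-Z^{-n})^{2nZ^n}\le e^{-2n}.$$

There are at most $2^n$ stable models, and $2^ne^{-2n}\le2^{-n}$.

A run of SAMPLE makes at most $n+1$ passes. Its probabilities come from a fixed finite table, so it takes polynomial time. Testing stability amounts to computing the least model of a Horn program, which also takes polynomial time. ∎

The same proof gives time $O^*(3^{n/3})$ for width two. With the scheme of Section 4, it gives time $O^*((2-1.1/t)^n)$ for each fixed width $t\ge3$.

For disjunctive programs the test is harder. A model $M$ of $P^M$ is minimal exactly when, for every $a\in M$, no subset of $M\setminus\{a\}$ is a model of $P^M$. For a 3-program this amounts to at most $n$ instances of 3-SAT, each with at most $n$ variables.

**Corollary 3.2.** *If 3-SAT can be solved in randomized time $O^*(\sigma^n)$, then the answer sets of a disjunctive 3-program, and the minimal models of a 3-CNF theory, can be listed with bounded error in time $O^*((1.6111\,\sigma)^n)$.*

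*Proof.* Run ALL_MODELS, repeating each satisfiability test $O(n)$ times to make its error exponentially small. For a theory, apply SAMPLE and the minimality test directly to that theory. ∎

Schöning's algorithm [Sc99] has $\sigma=4/3$ and gives $O^*(2.149^n)$. The base obtained in [LT06] is $2.2782\ldots$. A subexponential algorithm for 3-SAT has recently been announced [Op26]. With it, the time in Corollary 3.2 becomes $1.6111^n\,2^{o(n)}$. None of our theorems depends on that announcement.

When there are no negative literals, randomness is not needed.

**Corollary 3.3.** *The minimal transversals of a hypergraph of rank at most three can be listed deterministically in time $O^*(1.6111^n)$.*

*Proof.* Following Berge [Be89], add the edges one at a time and keep the list of minimal transversals of the edges seen so far. Each member of the new list is a member of the old list, possibly extended by one vertex of the new edge. Minimality is tested in polynomial time, and duplicates are removed by sorting. By Corollary 2.7, every list has at most $1.6111^n$ members. ∎

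## 4. PROGRAMS OF ARBITRARY WIDTH

In this section we show that two weights suffice to improve on one, uniformly in $t$.

**Theorem 4.1.** *Let $t\ge3$. A theory of width at most $t$ with $n$ atoms has at most $(2-1.1/t)^n$ minimal models. Hence the same bound holds for $w(n,t)$, and for the number of minimal transversals of a hypergraph of rank at most $t$ on $n$ vertices.*

*Proof.* Put $a=0.95/t$ and $g=0.8/t$. Let

$$Y=\{a,2a\},\qquad c(a)=1,\qquad c(2a)=1+g.$$

For $y_0=2a$ we have $Z=2+g-2a=2-1.1/t$. By Lemma 2.4, it is enough to show that this scheme is $t$-valid.

Let $|C|=t$. Let $J\subseteq C$ be the set of atoms of weight $2a$, and put $j=|J|$. The polynomial to be covered is

$$\Big[\prod_{v\in J}(1+2az_v)-1\Big]\prod_{v\in C\setminus J}(1+az_v)+\Big[\prod_{v\in C\setminus J}(1+az_v)-1\Big].$$

Write $1+2az=(1+az)+az$ and $1=(1+az)-az$. Expanding, we see that the first bracket equals

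$$2\sum_{K\subseteq J,\ |K|\text{ odd}}a^{|K|}\prod_{v\in K}z_v\prod_{v\in J\setminus K}(1+az_v).$$

The second bracket is dominated, coefficient by coefficient, by

$$\sum_{v\in C\setminus J}az_v\prod_{u\in C\setminus\{v\}}(1+az_u).$$

Together these give a cover in which every term has cost 1. The cost of the cover is

$$(t-j)a+2\sum_{i\text{ odd}}\binom jia^i
=0.95+ja+2\binom j3a^3+2\sum_{i\ge5\text{ odd}}\binom jia^i. \tag{2}$$

We will show that (2) is at most $\sum_{i=0}^4\binom jig^i$, which in turn is at most $(1+g)^j$.

For $i\ge5$ we have $\binom ji\le\binom j4t^{i-4}\,4!/i!$. Also $\sum_{i\ge5\text{ odd}}1/i!<0.0086$. So the last summand of (2) is at most

$$48\cdot0.95^5\cdot0.0086\,\binom j4t^{-4}\le0.32\binom j4t^{-4}\le\binom j4g^4 .$$

Next, $(2a^3-g^3)/6\le0.201/t^3$ and $g^2/2=0.32/t^2$. With $\theta=j/t$, it therefore remains to prove that

$$0.15\,\theta\le0.05+\frac{j(j-1)}{t^2}\Big(0.32-0.201\,\frac{j-2}{t}\Big). \tag{3}$$

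If $j\le1$, then $\theta\le1/3$ and (3) holds.

If $j\ge2$, then $x=1/t$ lies in $[0,\theta/2]$. The last summand of (3) equals

$$\theta(\theta-x)\big(0.32-0.201(\theta-2x)\big).$$

For fixed $\theta$ this is a concave function of $x$. It is at least $0.119\,\theta^2$ at $x=0$, and it equals $0.16\,\theta^2$ at $x=\theta/2$. So it is at least $0.119\,\theta^2$ on the whole interval. Finally,

$$0.119\,\theta^2-0.15\,\theta+0.05>0,$$

because the discriminant is $0.0225-0.0238<0$. This proves (3), and so the cover is cheap. ∎

Theorem 4.1 has no hidden factors, so $t$ may grow with $n$. This allows an application to circuits. Håstad, Jukna and Pudlák [HJP95] proved that depth-three circuits for majority need about $2^{0.849\sqrt n}$ gates. Lecomte and Ramakrishnan [LR26] recently showed that $2^{O(\sqrt n)}$ gates suffice, so only the constant in the exponent is in question.

**Corollary 4.2.** *Let $n$ be even and sufficiently large. Every OR-AND-OR circuit that accepts exactly the inputs with at least $n/2$ ones has at least $2^{0.89\sqrt n}$ gates.*

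*Proof.* Let the circuit have $S$ gates. It is a disjunction of at most $S$ theories, which use at most $S$ different clauses in total. Put $t=\lceil\log_2S\rceil+3$. Replace each clause that has more than $t$ positive literals by the disjunction of $t$ of them. The new circuit accepts no additional inputs, and its theories have width at most $t$.

A random set of size $n/2$ violates a given shortened clause with probability at most $2^{-t}$. Hence at least half of these sets are still accepted. Since no smaller set is accepted, each of them is a minimal model of one of the new theories. By Theorem 4.1,

$$S\,(2-1.1/t)^n\ge\frac12\binom n{n/2}\ge\frac{2^n}{2(n+1)} .$$

It follows that

$$\log_2S+\log_2(2n+2)\ge\frac{0.55\,n}{t\ln2}.$$

Since $t\le\log_2S+4$, we obtain $\log_2S\ge\sqrt{0.55\,n/\ln2}-O(\log n)$. Finally, $\sqrt{0.55/\ln2}>0.8907$. ∎

## 5. CONCLUSIONS

We bounded the number of answer sets of a program in terms of its number of atoms and its width. For width two the bound is tight. For width three it lowers the base from $1.6667$ to $1.6111$, against a lower bound of $1.5849$. For every larger width it improves on monotone local search by an exponential factor. In each case the proof is the analysis of a sampling procedure, so the extremal bound and the algorithm are obtained together.

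Several questions remain. The main one is whether $w(n,3)\le10^{n/5}$. Adjusting the costs in our construction will not settle it. The covers in the appendix require $c(\frac12)^3\ge\frac32$ and $c(1)^3\ge3c(\frac12)^2+\frac14$, and these force $c(1)>1.611$. A sharper argument would probably have to use the way in which clauses intersect.

We have not tried to optimize the constant $1.1$ in Theorem 4.1. We also do not know whether Theorem 3.1 can be derandomized with only polynomial loss.

## 6. APPENDIX – PROOF OF THE MAIN RESULT

Put

$$a=0.3055,\qquad\beta=1.1448,\qquad\gamma=1.6111 .$$

Consider the scheme

$$Y=\{a,\tfrac12,1\},\qquad c(a)=1,\qquad c(\tfrac12)=\beta,\qquad c(1)=\gamma .$$

We will also use the two numbers

$$d=0.78\,a+0.22\cdot\tfrac12=0.34829,\qquad\delta=0.78+0.22\,\beta=1.031856 .$$

The number $d$ is not a weight. However,

$$1+dz=0.78\,(1+az)+0.22\,(1+z/2).$$

So a product containing the factor $1+dz$ expands into a nonnegative combination of terms, and this factor multiplies the cost by $\delta$.

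For $y,y'\in Y$ define

$$r(1,1)=\tfrac12,\qquad r(1,\tfrac12)=d,\qquad r(y,y')=a\ \text{ in all other cases}.$$

Informally, when an atom of weight $y$ becomes true, another atom of the clause changes its weight from $y'$ to $r(y,y')$.

Let $y=(y_1,y_2,y_3)\in Y^3$. By symmetry we may assume that $y_1\ge y_2\ge y_3$. Define

$$Q_y=\sum_{i=1}^3y_iz_i\prod_{j\ne i}\big(1+r(y_i,y_j)z_j\big)+\varepsilon_y\,z_1z_2z_3,$$

where

$$\varepsilon_{(1,1,1)}=0.25,\qquad\varepsilon_{(1,1,\frac12)}=0.106,\qquad\varepsilon_{(1,\frac12,\frac12)}=0.036,$$

and $\varepsilon_y=0$ for the other seven vectors. We show in Lemma 6.1 that $Q_y$ is a cover, and in Lemma 6.2 that it is cheap.

**Lemma 6.1.** *For every $y$, the polynomial $Q_y$ is a cover of $y$.*

*Proof.* The coefficient of $z_i$ in $Q_y$ is $y_i$, as required.

For $i<j$, the coefficient of $z_iz_j$ is

$$p_{ij}=y_i\,r(y_i,y_j)+y_j\,r(y_j,y_i),$$

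and we need $p_{ij}\ge y_iy_j$. If $y_j=a$, the first summand alone equals $y_iy_j$. The three remaining cases are:

- for the weights $1,1$ we have $p_{ij}=1$;
- for the weights $1,\frac12$ we have $p_{ij}=d+a/2=0.50104>\frac12$;
- for the weights $\frac12,\frac12$ we have $p_{ij}=a>\frac14$.

It remains to consider $z_1z_2z_3$. Suppose first that $y_3=a$. Then $r(y_1,y_3)=r(y_2,y_3)=a$, so the summands with $i=1$ and $i=2$ already contribute $a\,p_{12}\ge y_1y_2y_3$. The other four cases are listed below.

| $y$ | coefficient of $z_1z_2z_3$ in $Q_y$ | $y_1y_2y_3$ |
|---|---|---|
| $(\frac12,\frac12,\frac12)$ | $\frac32a^2>0.1399$ | $0.125$ |
| $(1,\frac12,\frac12)$ | $d^2+a^2+0.036>0.2506$ | $0.25$ |
| $(1,1,\frac12)$ | $d+\frac12a^2+0.106>0.5009$ | $0.5$ |
| $(1,1,1)$ | $\frac34+\frac14=1$ | $1$ |

In each case the coefficient is large enough. ∎

**Lemma 6.2.** *For every $y$, the cover $Q_y$ is cheap.*

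*Proof.* Write $c(d)=\delta$. The cost of $Q_y$ is

$$\sum_{i=1}^3y_i\prod_{j\ne i}c\big(r(y_i,y_j)\big)+\varepsilon_y .$$

The table compares it with $c(y_1)c(y_2)c(y_3)$ for all ten vectors.

| $y$ | cost of $Q_y$ | $c(y_1)c(y_2)c(y_3)$ |
|---|---|---|
| $(a,a,a)$ | $3a=0.9165$ | $1$ |
| $(\frac12,a,a)$ | $\frac12+2a=1.1110$ | $\beta=1.1448$ |
| $(\frac12,\frac12,a)$ | $1+a=1.3055$ | $\beta^2>1.3105$ |
| $(\frac12,\frac12,\frac12)$ | $1.5$ | $\beta^3>1.5003$ |
| $(1,a,a)$ | $1+2a=1.6110$ | $\gamma=1.6111$ |
| $(1,\frac12,a)$ | $\delta+\frac12+a<1.8374$ | $\gamma\beta>1.8443$ |
| $(1,\frac12,\frac12)$ | $\delta^2+1+0.036<2.1008$ | $\gamma\beta^2>2.1114$ |
| $(1,1,a)$ | $2\beta+a=2.5951$ | $\gamma^2>2.5956$ |
| $(1,1,\frac12)$ | $2\beta\delta+\frac12+0.106<2.9686$ | $\gamma^2\beta>2.9714$ |
| $(1,1,1)$ | $3\beta^2+\frac14<4.18171$ | $\gamma^3>4.18184$ |

In every row the cost is the smaller number. ∎

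By Lemmas 6.1 and 6.2, the scheme is 3-valid. With $y_0=1$ we have $Z=\gamma=1.6111$. Lemma 2.4 now shows that a theory of width at most three with $n$ atoms has at most $1.6111^n$ minimal models, and Lemma 2.1 gives the bound on $w(n,3)$. This proves Theorem 2.6. ∎
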